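\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\val}{\operatorname{val}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\exco}{\operatorname{exco}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\bG}{\mathbf G}

\title{Solving Erd\H{o}s's Jump Problem for the $\ell_p$-Norm\\ in Large Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s's jump problem asks where the set of Tur\'an densities of $k$-uniform hypergraphs has gaps. Balogh, Clemen and Lidick\'y proposed to measure a hypergraph by other norms of its codegree vector. For the $\ell_2$-norm they found one gap: no extremal density lies strictly between $0$ and $(k-1)!/k^k$.

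We prove that for large $k$ there is no other gap, in the $\ell_2$-norm or in any other $\ell_p$-norm. For every real $p>1$ and all $k\ge k_0(p)$, the $\ell_p$-norm Tur\'an densities of families of $k$-uniform hypergraphs are exactly $0$ and the numbers in $[(k-1)!/k^{k+p-2},1]$. In particular, the density of the complete $k$-partite hypergraph is not a jump. Some lower bound on $k$ is needed, since for $k=3$ and $p=2$ there is a second gap.
\end{abstract}

\section{Introduction}

For a family $\cF$ of $k$-uniform hypergraphs ($k$-graphs), the Tur\'an density $\pi(\cF)$ is the limit of the largest edge density of an $\cF$-free $k$-graph on $n$ vertices. For graphs, the theorems of Erd\H{o}s, Stone and Simonovits~\cite{ESi,ESt} list all possible values, and each value below $1$ is followed by a gap. A number that is followed by an interval free of Tur\'an densities is called a \emph{jump}. Erd\H{o}s~\cite{Erd} showed that all numbers in $[0,k!/k^k)$ are jumps. He asked whether the same is true for $k!/k^k$, the density of the complete $k$-partite $k$-graph, and for the remaining numbers below $1$.

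Frankl and R\"odl~\cite{FR} found the first non-jumps, and Baber and Talbot~\cite{BT} found jumps above $2/9$ for $k=3$. Small non-jumps were obtained by Shaw~\cite{Shaw} and by Liu and Mubayi~\cite{LM}. Pikhurko~\cite{Pik} showed that there are continuum many Tur\'an densities, and Liu and Pikhurko~\cite{LP} that they include an interval $[1-\delta_k,1]$. Li and Liu (see \cite{LiLiu} and the account in~\cite{GPRS}) obtained the interval $[4/9,1)$ for $k=3$. Gillott and Shaw~\cite{GS} proved that there are constants $c,C>0$ such that for large $k$ all numbers in $[c\,k!/k^k,C]$ are non-jumps. The corresponding problem for the minimum codegree, raised by Mubayi and Zhao~\cite{MZ}, has been settled; see~\cite{GPRS}.

This paper is about the notion of extremality introduced by Balogh, Clemen and Lidick\'y~\cite{BCL}. The \emph{codegree} $d(T)$ of a $(k-1)$-set $T$ is the number of edges containing it. For real $p>1$ let $\co_p(G)=\sum_T d(T)^p$, let $\exco_p(n,\cF)$ be the maximum of $\co_p(G)$ over $\cF$-free $k$-graphs $G$ on $n$ vertices, and put
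\begin{equation}\label{eq:sigma}
\sigma_p(\cF)=\lim_{n\to\infty}\frac{\exco_p(n,\cF)}{\binom n{k-1}(n-k+1)^p}.
\end{equation}
The ratio in \eqref{eq:sigma} is non-increasing in $n$. This is \cite[Proposition~1.8]{BCL} for $p=2$, and the same proof, with Jensen's inequality for $z^p$, works for every $p>1$. The number $\sigma_2(\cF)$ is the \emph{codegree squared density}. It was shown in~\cite{BCL} that $\sigma_2(K_4^3)=1/3$ and $\sigma_2(K_5^3)=5/8$; for later work see~\cite{BCL2,Tetra}, and~\cite{CILLP} for general $p$.

Let $\Sigma_p^k$ be the set of all values $\sigma_p(\cF)$. Here $\cF$ may be infinite or empty, and each of its members has an edge. Call $\beta\in[0,1)$ an \emph{$\ell_p$-jump} if $\Sigma_p^k\cap(\beta,\beta+c)=\emptyset$ for some $c>0$. The balanced complete $k$-partite $k$-graph has density
\[
\tau_{k,p}=\frac{(k-1)!}{k^{k+p-2}}
\]
in the sense of \eqref{eq:sigma}, and \cite[Proposition~1.11]{BCL} shows that the numbers below $\tau_{k,2}$ are $\ell_2$-jumps. Erd\H{o}s's problem now reads as follows.

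\begin{ques}\label{q}
Is $\tau_{k,p}$ an $\ell_p$-jump? More generally, which numbers belong to $\Sigma_p^k$?
\end{ques}

We are not aware of any earlier example of an $\ell_p$-non-jump for $p>1$. Our main result answers Question~\ref{q} completely when $k$ is large.

\begin{theo}\label{main}
For every real $p>1$ there is $k_0$ such that for all $k\ge k_0$,
\[
\Sigma_p^k=\{0\}\cup[\tau_{k,p},1].
\]
In particular, for large $k$ the codegree squared densities of families of $k$-graphs are exactly $0$ and the numbers in $[(k-1)!/k^k,1]$.
\end{theo}

\begin{corl}\label{cor}
Let $p>1$ and $k\ge k_0(p)$. The $\ell_p$-jumps are exactly the numbers in $[0,\tau_{k,p})$, and the densities $\sigma_p(\cF)$ of finite families $\cF$ are dense in $[\tau_{k,p},1]$.
\end{corl}

The conclusion of Theorem~\ref{main} is false for $k=3$ and $p=2$.

\begin{prop}\label{gap}
No element of $\Sigma_2^3$ lies in the interval $(1/9,88/729)$.
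\end{prop}

For the edge density, operations such as adding apex vertices~\cite{Peng} or taking products and joins~\cite{Grosu} act on Tur\'an densities by explicit formulas. For $p>1$ this fails, because the value of a construction is not determined by the values of its parts. We therefore build sequences of constructions whose values grow in tiny steps for a whole cone of objective functions at once. This property survives substitution into any larger construction. The main work is to start such a sequence at a single edge. We use the pattern language of~\cite{Pik}. Filling an interval through overlapping tails of a recursive construction, and reaching $1$ by joins, are ideas from~\cite{LP}, although our recursive construction is different.

Section~\ref{sec:warm} is a warm-up and proves Proposition~\ref{gap}. Section~\ref{sec:prel} fixes notation and provides two tools. In Section~\ref{sec:seed} we construct the sequences that start at a single edge. Section~\ref{sec:main} contains the proofs of Theorem~\ref{main} and Corollary~\ref{cor}, followed by a short discussion.

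\section{Forbidding $F_4$}\label{sec:warm}

Let $F_4$ be the $3$-graph with four vertices and three edges, and let $F_4(t)$ be its blow-up with parts of size $t$. By \cite[Corollary~1.10]{BCL}, $\sigma_2(F_4(t))=\sigma_2(F_4)$ for every $t$.

\begin{proof}[Proof of Proposition~\ref{gap}]
Let $G$ be $F_4$-free, with $n$ vertices and $m$ edges. The three pairs of an edge have disjoint neighbourhoods, so $\co_2(G)\le nm$, as in \cite[Section~2]{BCL}. Also $\co_2(G)\ge 9m^2/\binom n2$ by Cauchy--Schwarz. Hence $\co_2(G)\le \binom n2n^2/9$ and $\sigma_2(F_4)\le1/9$.

Suppose that $\sigma_2(\cF)>1/9$. Then for every $t$ some $\cF$-free $3$-graph contains $F_4(t)$, so every blow-up of $F_4$ is $\cF$-free. Give the vertex of degree three a fraction $1/3$ of the vertices and each other vertex a fraction $2/9$. This yields
\[
\sigma_2(\cF)\ge 6\cdot\tfrac13\cdot\tfrac29\cdot\left(\tfrac49\right)^2+6\cdot\left(\tfrac29\right)^2\left(\tfrac13\right)^2=\tfrac{88}{729}.\qedhere
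\]
\end{proof}

\section{Preliminaries}\label{sec:prel}

From now on $p>1$ is fixed. We write $\alpha_k=k!/k^k$.

\subsection{Terminology and notation}

A \emph{$k$-pattern} $P$ consists of a finite vertex set and a set of $k$-element multisets, its \emph{edges}. Every $k$-graph is a $k$-pattern. A \emph{blow-up} of $P$ is a $k$-graph with a map to $V(P)$ such that a $k$-set is an edge exactly when its image is an edge of $P$.

A \emph{weighting} is a probability vector $x$ on $V(P)$, and $x^e=\prod_{v\in e}x_v$. For a $(k-1)$-multiset $T$, let $d_x(T)$ be the total weight of the vertices $v$ for which $T+v$ is an edge. Let $v_1,\dots,v_k$ be independent random vertices with distribution $x$. We put
\[
\varrho(P,x)=\mathbb P\big(\{v_1,\dots,v_k\}\text{ is an edge}\big),\qquad
\val_\varphi(P,x)=\mathbb E\,\varphi\big(d_x(\{v_1,\dots,v_{k-1}\})\big),
\]
and $\val_\varphi(P)=\max_x\val_\varphi(P,x)$.

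Let $\cC$ be the set of finite non-negative combinations of the functions $z\mapsto z$ and $z\mapsto(a+bz)^p-a^p$ with $a,b\ge0$. Let $\cC_1=\{\varphi\in\cC:\varphi(1)=1\}$. If $\varphi\in\cC$ and $a,b\ge0$, then $z\mapsto\varphi(a+bz)-\varphi(a)$ is again in $\cC$.

For $\varphi\in\cC_1$ we always write $\psi(z)=\varphi(z)/z=\int_0^1\varphi'(uz)\,du$. Each generator of $\cC$ satisfies $0\le z\varphi''\le(p-1)\varphi'$ and $z^2|\varphi'''|\le p^2\varphi'$ for $z>0$. Hence
\begin{equation}\label{eq:psi}
0\le z\psi'(z)\le(p-1)\psi(z),\qquad z^2|\psi''(z)|\le p^2\psi(z),
\end{equation}
and so, for $\lambda>0$,
\begin{equation}\label{eq:scale}
\min(1,\lambda)^{p-1}\psi(z)\le\psi(\lambda z)\le\max(1,\lambda)^{p-1}\psi(z).
\end{equation}
Since $\varphi$ is convex and $\varphi'(1)\le p$, for $z\in[0,1]$ we have
\begin{equation}\label{eq:phi}
z^p\le\varphi(z)\le z,\qquad 1-\varphi(z)\le p(1-z).
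\end{equation}
Taking expectations gives, for every pattern and weighting,
\begin{equation}\label{eq:compare}
\varrho^p\le\val_\varphi\le\varrho,\qquad 1-\val_\varphi\le p(1-\varrho).
\end{equation}
With $e=\{v_1,\dots,v_k\}$, symmetry also gives
\begin{equation}\label{eq:edge}
\val_\varphi(P,x)=\mathbb E\Big[\mathbf 1_{e\text{ is an edge}}\cdot\frac1k\sum_{i=1}^k\psi\big(d_x(e-v_i)\big)\Big].
\end{equation}
We use the AM--GM inequality in the following form. If $m_i\ge1$, $z_i\ge0$ and $\sum m_iz_i=\sum m_i$, then
\begin{equation}\label{eq:amgm}
\prod_i z_i^{m_i}=\prod_i\big(z_ie^{1-z_i}\big)^{m_i}\le z_je^{1-z_j}\quad\text{for every }j.
\end{equation}

For $1\le j\le k$, let $A_j^k$ be the pattern with one edge, in which one vertex appears $j$ times and $k-j$ other vertices appear once. Thus $E_k:=A_1^k$ is an ordinary edge. The \emph{natural weighting} of $A_j^k$ is proportional to the multiplicities. It maximises $\varrho$, with value $a_j^k=\alpha_kj^j/j!$. Put $K_p=p^pe^{1-p}$ and
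\[
\bar\psi_j=\tfrac1k\big(j\,\psi(j/k)+(k-j)\,\psi(1/k)\big).
\]

\begin{lemma}\label{lem:edge}
\textup{(i)} For all $\varphi\in\cC_1$ we have $\val_\varphi(A_j^k)\le K_p\,a_j^k\,\bar\psi_j$.

\textup{(ii)} If $k$ is large and $\varphi(z)=z^p$, then $\val_\varphi(E_k)=\tau_{k,p}$.
\end{lemma}

\begin{proof}
Write $x_v=z_vm_v/k$, where $m_v$ is the multiplicity of $v$. By \eqref{eq:scale} and \eqref{eq:amgm},
\[
\varrho(A_j^k,x)\,\psi(x_v)\le a_j^k\,z_ve^{1-z_v}\max(1,z_v)^{p-1}\psi(m_v/k)\le K_p\,a_j^k\,\psi(m_v/k).
\]
Now (i) follows from \eqref{eq:edge}.

In (ii), the value divided by $\tau_{k,p}$ is $\prod z_v\cdot\frac1k\sum z_v^{p-1}$, and this is at least $1$ at a maximiser. By \eqref{eq:amgm}, first $\max z_v$ is bounded above and then $\min z_v$ is bounded away from $0$, in terms of $p$ only. With $D=\sum(z_v-1)^2$, Taylor's formula gives $\prod z_v\le e^{-cD}$ and $\frac1k\sum z_v^{p-1}\le1+CD/k$, where $c,C>0$ depend only on $p$. So $D=0$ when $k$ is large.
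\end{proof}

Call a $3$-graph \emph{thin} if some vertex set $S$ meets every edge in exactly one vertex and each vertex of $S$ has a bipartite link. The next lemma is the usual symmetrisation argument, as in~\cite{MS}.

\begin{lemma}\label{lem:thin}
Let $G$ be a thin $3$-graph with at least one edge, and let $G'$ arise by adding the same $k-3$ new vertices to each edge. Then $\val_\varphi(G')=\val_\varphi(E_k)$ for all $\varphi\in\cC_1$. In particular, $27\sum_{e\in G}y^e\le1$ for every weighting $y$ of $G$.
\end{lemma}

\begin{proof}
Take a maximiser $x$ with minimal support. Suppose that no edge inside the support contains both $u$ and $v$, where $x_u,x_v>0$. Move weight between $u$ and $v$. In $(k-1)!\sum_Tx^T\varphi(d_x(T))$, the terms with $T\cap\{u,v\}\neq\emptyset$ are linear in the amount moved and the others are convex. So one of the two weights can be made zero without loss, a contradiction.

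Hence the support contains only one vertex of $S$, and the link of this vertex is complete on the other vertices of $G$ in the support. There are at most two of those, so the support is a single edge. The last assertion is the case $k=3$, $\varphi(z)=z$.
\end{proof}

\subsection{Tool 1: Slow sequences}

\begin{defn}
For $k$-patterns $P,P'$, write $P'\preceq P$ if $\val_\varphi(P')\le\val_\varphi(P)$ for all $\varphi\in\cC_1$. Write $P\to P'$ if for every $\varepsilon>0$ there are $k$-patterns $P=P_0,P_1,\dots,P_R=P'$ such that
\[
\val_\varphi(P_i)\le\val_\varphi(P_{i-1})+\varepsilon\quad\text{for all }i\text{ and all }\varphi\in\cC_1.
\]
\end{defn}

Downward steps are not restricted. So $P'\preceq P$ implies $P\to P'$, and $\to$ is transitive.

Let $2\le t\le k$. A \emph{host} $\mathcal H$ consists of a finite set with a distinguished element $*$, and of two disjoint families $\mathcal E,\mathcal E'$ of $k$-multisets, where each member of $\mathcal E'$ contains $*$ exactly $t$ times. For a $t$-pattern $P$, the $k$-pattern $\mathcal H[P]$ is obtained by replacing $*$ with $V(P)$. To decide whether a multiset is an edge, collapse $V(P)$ back to $*$. The multiset is an edge if its image is in $\mathcal E$, or if its image is in $\mathcal E'$ and its $t$ elements in $V(P)$ form an edge of $P$.

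\begin{lemma}\label{lem:host}
If $P\to P'$, then $\mathcal H[P]\to\mathcal H[P']$.
\end{lemma}

\begin{proof}
A weighting of $\mathcal H[P]$ is given by a weighting $x$ of the host and a weighting $y$ of $P$. Condition on the collapsed image $T$ of $k-1$ random vertices. Let $d_0$ be the weight of the completions of $T$ in $\mathcal E$.

If $T$ contains $*$ exactly $t-1$ times and $T+*\in\mathcal E'$, then the codegree is $d_0+x_*d_y(T')$, where $T'$ consists of $t-1$ independent random vertices of $P$. If $T$ contains $*$ exactly $t$ times, then the codegree is $d_0$, plus a constant if $t$ independent random vertices form an edge of $P$. In all other cases it is $d_0$. Therefore
\[
\val_\varphi(\mathcal H[P],(x,y))=a+\val_{\tilde\varphi}(P,y),
\]
where $a$ and $\tilde\varphi\in\cC$ depend only on $\mathcal H$, $\varphi$ and $x$, and $\tilde\varphi(1)\le1$. Maximising over $y$ and then over $x$ shows that $\mathcal H[\cdot]$ turns steps of size at most $\varepsilon$ into steps of size at most $\varepsilon$.
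\end{proof}

\subsection{Tool 2: A sparse ternary code}

A \emph{subcube} of $\mathbb Z_3^n$ of dimension $d$ is obtained by fixing $n-d$ coordinates. A \emph{dyadic} number is a rational whose denominator is a power of $2$.

\begin{lemma}\label{lem:code}
Let $c_1,\dots,c_m$ be positive dyadic numbers. For all large $n$ there are disjoint sets $W_1,\dots,W_m\subseteq\mathbb Z_3^n$ with $|W_i|=c_i2^n$ such that the following holds for $W=\bigcup W_i$. Distinct words of $W$ differ in at least two coordinates, and every subcube $Q$ of dimension $1\le d\le n-1$ satisfies
\[
\textup{(a)}\ \ |Q\cap W|\le\tfrac34\,2^d\qquad\text{or}\qquad\textup{(b)}\ \ |Q\cap W_i|\le\tfrac34\,c_i2^d\ \text{ for all }i.
\]
\end{lemma}

\begin{proof}
Choose the $W_i$ uniformly at random among the $3^{n-1}$ words with coordinate sum $0$. A subcube of dimension $d\ge1$ has $3^{d-1}$ such words, so (a) holds for $d\le2$. Put $C=\sum c_i$ and $j=n-d$, and fix $j_0$ with $4C(2/3)^{j_0}\le1/2$.

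If $1\le j<j_0$, then $|Q\cap W_i|$ is hypergeometric with mean $(2/3)^jc_i2^d\le\frac23c_i2^d$, and its variance is at most its mean. By Chebyshev's inequality (b) fails with probability $O(2^{-n})$. There are only $O(n^{j_0})$ such subcubes.

If $j\ge j_0$ and $d\ge3$, put $h=\frac34 2^d+1\ge7$. Then (a) fails with probability at most
\[
\binom{3^{d-1}}h\Big(\frac{C2^n}{3^{n-1}}\Big)^h\le\big(4C(2/3)^j\big)^h\le(4C)^3(2/3)^{3j}\,2^{3-h}.
\]
There are $\binom nd3^j$ subcubes of dimension $d$, so the expected number of failures among them is $O\big(\binom nd(8/9)^{n-d}2^{-h}\big)$. The sum of these bounds tends to $0$: use the factor $(8/9)^{n-d}$ for $d\le\sqrt n$ and the factor $2^{-h}$ for $d>\sqrt n$.
\end{proof}

\section{Leaving the single edge}\label{sec:seed}

This section proves the following.

\begin{prop}\label{seed}
For every positive integer $J$ there is $r\ge J$ such that $E_r\to A_J^r$.
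\end{prop}

We first construct a weighted sum of boundedly many thin $3$-graphs whose value can be tuned in arbitrarily small steps. We then use Lemma~\ref{lem:code} to turn this sum into one hypergraph, in which the sum may be scaled down to the value of a single edge.

\subsection{A tunable system of 3-graphs}

Call a function $\chi:[0,1]\to[0,\gamma]$ \emph{$\gamma$-small} if it is twice differentiable on $(0,1]$ with $z|\chi'(z)|\le\gamma$ and $z^2|\chi''(z)|\le\gamma$. Given coefficients $c_1,\dots,c_m$ and a tuple $\bG=(G_1,\dots,G_m)$ of $3$-graphs on one vertex set, put
\[
F(y)=4\sum_{i=1}^mc_i\sum_{e\in G_i}y^e\Big(1+\sum_{v\in e}\chi\big(d_y^{G_i}(e-v)\big)\Big),\qquad M_\chi(\bG)=\max_yF(y),
\]
where $d_y^{G_i}$ is the codegree in $G_i$.

\begin{lemma}\label{lem:chain}
There are positive dyadic numbers $c_1,\dots,c_m$ and constants $\xi,\gamma_0>0$ with the following property. For every $\varepsilon>0$ there are $m$-tuples $\bG_0,\dots,\bG_R$ of thin $3$-graphs, each with a non-empty first entry, such that for every $\gamma_0$-small $\chi$,
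\[
M_\chi(\bG_{i-1})\ge(1-\varepsilon)M_\chi(\bG_i)\quad(1\le i\le R),\qquad M_\chi(\bG_R)\ge(1+\xi)M_\chi(\bG_0).
\]
\end{lemma}

\begin{proof}
All implicit constants in this proof are absolute. Let $\kappa=2^{-11}$ and let $K$ be a large power of $2$. Choose a small dyadic $\eta>0$ and then a small $\gamma=\gamma_0>0$. Finally let $L$ be large in terms of $\varepsilon$.

The vertices are $u_1,v_1,\dots,u_L,v_L$. For a sequence of digits $\mathbf d=(d_1,\dots,d_{L-1})\in\{0,\dots,K\}^{L-1}$, the tuple $\bG(\mathbf d)$ consists of the following $3$-graphs, together with their images under swapping the letters $u$ and $v$:
\begin{itemize}
\item $\{u_lv_lu_j: l<j\}$, with coefficient $1$;
\item for each $d\in\{0,\dots,K\}$, the $3$-graph $\{u_lv_lu_{l+1}:d_l=d\}$, with coefficient $\kappa+\eta d/K$;
\item $\{u_1u_iv_j:i,j\ge2\}$, with coefficient $\kappa$.
\end{itemize}
They are thin: take $S=\{v_1,\dots,v_L\}$ in the first two cases and $S=\{u_1\}$ in the third. Their number and their coefficients do not depend on $L$ or $\mathbf d$. The first item is a thinned version of the iterated construction of Mubayi and R\"odl~\cite{MR}. The second forces an optimal weighting to use the levels $\{u_l,v_l\}$ consecutively, and it carries the digits. The third makes the weighting start at level $1$ and keeps the two letters balanced.

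We use the names of the vertices for their weights, and put
\[
U_l=\sum_{j>l}u_j,\quad V_l=\sum_{j>l}v_j,\quad s_l=u_l+v_l,\quad T_l=U_l+V_l,\quad S_l=s_l+T_l,
\]
as well as $\delta_l=u_l-v_l$, $\Delta_l=U_l-V_l$ and $\kappa_l=\kappa+\eta d_l/K$. Let
\[
\Gamma(a,a';b,b')=4aa'\Big[(b+b')\big(1+\chi(a)+\chi(a')\big)+b\chi(b)+b'\chi(b')\Big].
\]
Reading off the codegrees in each of the $3$-graphs gives
\[
F=\sum_{l<L}\Gamma(u_l,v_l;U_l,V_l)+\sum_{l<L}\kappa_l\,\Gamma(u_l,v_l;u_{l+1},v_{l+1})+\kappa\,\Gamma(U_1,V_1;u_1,v_1).
\]
Put $\bar\Gamma(A,B)=\Gamma(\frac A2,\frac A2;\frac B2,\frac B2)=A^2B(1+O(\gamma))$. If each level is split equally between its two vertices, then $F$ becomes
\[
\bar F(s)=\sum_{l<L}\bar\Gamma(s_l,T_l)+\sum_{l<L}\kappa_l\,\bar\Gamma(s_l,s_{l+1})+\kappa\,\bar\Gamma(T_1,s_1).
\]
We will show that every maximiser of $F$ satisfies, for all $j<L$,
\begin{equation}\label{eq:ratio}
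\tfrac1{200}S_j\le s_j\le\tfrac9{10}S_j.
\end{equation}

\begin{claim}\label{cl:sym}
Let $1\le l\le L$. If a weighting satisfies \eqref{eq:ratio} for all $j<l$, then $F\le\bar F(s)+O(\gamma)S_l^3$.
\end{claim}

\begin{proof}
Let $A=a+a'$ and $B=b+b'$. Then
\[
\chi(a)+\chi(a')-2\chi(A/2)\le8\gamma\frac{(a-a')^2}{A^2},\qquad b\chi(b)+b'\chi(b')-B\chi(B/2)\le4\gamma\frac{(b-b')^2}B.
\]
Indeed, use Taylor's formula if the difference is at most half of the sum, and $0\le\chi\le\gamma$ otherwise. Quotients $0/0$ are read as $0$. Since $4aa'=A^2-(a-a')^2$, it follows that
\[
\Gamma(a,a';b,b')\le\bar\Gamma(A,B)-\tfrac12(a-a')^2B+4\gamma A^2(b-b')^2/B.
\]
With $D=\sum_i\delta_i^2T_i+\kappa\Delta_1^2s_1$ we obtain
\begin{equation}\label{eq:sym}
F-\bar F\le-\frac D2+4\gamma\Big[\sum_{i<L}\frac{s_i^2\Delta_i^2}{T_i}+\sum_{i<L}\frac{s_i^2\delta_{i+1}^2}{s_{i+1}}+\frac{T_1^2\delta_1^2}{s_1}\Big].
\end{equation}
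We have $|\Delta_i|\le T_i$ and $|\delta_i|\le s_i$. For $l=1$ the bracket is therefore $O(1)$, as required.

Let $l\ge2$. As $s_{l-1}\le9S_l$, the terms with $i\ge l$ in the first sum and those with $i\ge l-1$ in the second contribute $O(S_l^3)$. For $i<l$ the numbers $s_i$, $S_i$ and $T_i=S_{i+1}$ are within constant factors of each other. So the rest of the second sum and the last term are $O(D)$, and the rest of the first sum is $O(\sum_{i<l}T_i\Delta_i^2)$.

Write $\Delta_i=\sum_{j\le i}\delta_j'$, where $\delta_1'=\Delta_1$ and $\delta_j'=-\delta_j$ for $j\ge2$. By \eqref{eq:ratio}, with $\theta=\sqrt{199/200}$ we have
\[
\sqrt{T_i}\,|\Delta_i|\le\sum_{j\le i}\theta^{i-j}\sqrt{T_j}\,|\delta_j'|\qquad(i<l).
\]
Cauchy--Schwarz now gives $\sum_{i<l}T_i\Delta_i^2\le(1-\theta)^{-2}\sum_{j<l}T_j\delta_j'^2=O(D)$. For small $\gamma$, all the terms of order $\gamma D$ in \eqref{eq:sym} are absorbed by $-D/2$.
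\end{proof}

\begin{claim}\label{cl:ratio}
Every maximiser of $F$ satisfies \eqref{eq:ratio} for all $j<L$.
\end{claim}

\begin{proof}
Let $l<L$ and assume \eqref{eq:ratio} for $j<l$, so that $S_l>0$. For probability vectors $z$ of length $L-l+1$ put
\[
f(z)=\sum_{i<j}z_i^2z_j+\kappa\sum_iz_i^2z_{i+1},\qquad\omega=\max f\ge\tfrac4{27}.
\]
Splitting off the first coordinate gives
\begin{equation}\label{eq:rec}
f(z)\le(1+\kappa)z_1^2(1-z_1)+(1-z_1)^3\omega.
\end{equation}
In particular, $f(z)\le\omega-\frac1{20}$ if $z_1\ge\frac9{10}$. By shifting coordinates we find a maximiser $z^*$ of $f$ with $z_1^*>0$. Since $1-(1-z_1)^3\ge3z_1(1-z_1)$, inequality \eqref{eq:rec} gives $z_1^*\ge3\omega/(1+\kappa)$. Thus $\frac25\le z_1^*<\frac9{10}$.

Keep $s_1,\dots,s_{l-1}$ and $S_l$ fixed and write $(s_l,\dots,s_L)=S_lz$. Then
\[
\bar F=\text{const}+S_l^3\big(f(z)+g(z_1)+O(\eta+\gamma)\big),
\]
where $g(z_1)=\kappa z_1(1-z_1)^2$ if $l=1$, and $g(z_1)=\kappa(s_{l-1}/S_l)^2z_1$ if $l\ge2$. In the latter case $\frac1{199}\le s_{l-1}/S_l\le9$.

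Compare our maximiser with the weighting that uses $z^*$ in place of $z$ and splits every level equally. By Claim~\ref{cl:sym},
\[
f(z)+g(z_1)\ge\omega+g(z_1^*)-O(\eta+\gamma).
\]
Since $0\le g\le81\kappa<\frac1{25}$, this forces $z_1<\frac9{10}$. It also gives $g(z_1)\ge g(z_1^*)-O(\eta+\gamma)$. For $l\ge2$ we get $z_1\ge\frac25-O(\eta+\gamma)$. For $l=1$ we get $\kappa z_1\ge g(z_1)\ge0.009\kappa-O(\eta+\gamma)$. In both cases $z_1\ge\frac1{200}$.
\end{proof}

Fix a maximiser for some $\mathbf d$, and put $Y_l=\bar\Gamma(s_l,s_{l+1})$. By Claim~\ref{cl:ratio} and $s_L=S_L$, there is an absolute $c>0$ with $cS_l^3\le Y_l\le2S_l^3$ for $l<L$. Also $S_l/10\le S_{l+1}\le\frac{199}{200}S_l$. Taking $K\ge2000/c$ ensures that $Y_l\le KY_{l+1}$ for $l\le L-2$. By Claim~\ref{cl:sym} with $l=L$,
\[
M_\chi(\bG(\mathbf d))\le\bar F(s)+o(1),
\]
where $o(1)$ tends to $0$ as $L\to\infty$, uniformly in $\mathbf d$ and $\chi$.

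List the tuples $\bG(\mathbf d)$ in the lexicographic order of $\mathbf d$. The predecessor of $\mathbf d$ is obtained by lowering its last non-zero digit $d_l$ by $1$ and raising all later digits from $0$ to $K$. If $l\le L-2$, this changes $\bar F(s)$ by at least $\frac\eta K(KY_{l+1}-Y_l)\ge0$. If $l=L-1$, it lowers $\bar F(s)$ by at most $Y_{L-1}=o(1)$. So each upward step of $M_\chi$ is $o(1)$.

If $\mathbf d=\mathbf 0$, then raising all digits to $K$ increases $\bar F(s)$ by at least $\eta Y_1\ge c\eta$. As $\frac4{27}\le M_\chi=O(1)$ throughout, both assertions of the lemma follow for large $L$.
\end{proof}

\subsection{Proof of Proposition~\ref{seed}}

Put $K'=K_pJ^{p-1}J^J/J!$. By Lemma~\ref{lem:edge}(i) and \eqref{eq:scale}, for every $r\ge J$ and $\varphi\in\cC_1$,
\begin{equation}\label{eq:target}
\val_\varphi(A_J^r)\le K'\alpha_r\psi(1/r).
\end{equation}
Take $c_1,\dots,c_m,\xi,\gamma_0$ from Lemma~\ref{lem:chain}. Choose dyadic numbers $0<\lambda_0<\dots<\lambda_h$ with
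\[
\lambda_0\sum_ic_i\le\tfrac12,\qquad\lambda_{i+1}\le(1+\xi)\lambda_i,\qquad\lambda_hc_1\ge2K'.
\]
Choose $n\ge2$ so that Lemma~\ref{lem:code} applies to $(\lambda c_1,\dots,\lambda c_m)$ for every $\lambda\in\{\lambda_0,\dots,\lambda_h\}$. Next choose a small $\gamma\in(0,\gamma_0]$, then a large $N\ge 2n+3$, and set $r=2n+3+N$. Implicit constants may now depend on everything chosen before $\gamma$. They do not depend on $\gamma$, $N$, $\varphi$ or the tuple $\bG$ below.

Let $\lambda$ be one of the $\lambda_i$, with sets $W_1,\dots,W_m$. Let $\bG$ be an $m$-tuple of thin $3$-graphs on a set $Y$, with $G_1\neq\emptyset$. Write $G_w=G_i$ for $w\in W_i$. Take $n$ \emph{blocks} of four vertices each, and label the three perfect matchings of each block $M_0,M_1,M_2$. The $r$-graph $H(\lambda,\bG)$ has as vertices the blocks, the set $Y$, and $N$ \emph{apex} vertices. For each $w\in W$, its edges include all sets
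\[
e_0\cup e_1\cup\dots\cup e_n\cup\{\text{all apex vertices}\},\qquad e_0\in G_w,\quad e_j\in M_{w_j}\text{ in block }j,
\]
and there are no other edges.

A weighting of $H=H(\lambda,\bG)$ is given by the apex weights $x_v$, the total weight $t_0$ of $Y$, the total weights $t_1,\dots,t_n$ of the blocks, and normalised weightings $y$ of $Y$ and $a=(a_1,\dots,a_n)$ of the blocks. We call the $x_v$ and $t_j$ the \emph{outer weights}. Distinct words of $W$ differ in two coordinates. So if we delete a block vertex or an apex vertex from an edge, only that vertex completes the edge again. Put
\[
\Psi=\sum_{v\text{ apex}}\psi(x_v),\qquad\chi_j(z)=\frac{\psi(t_jz)}\Psi,\qquad\Pi=\prod_{v\text{ apex}}(rx_v)\cdot\prod_{j=1}^n\Big(\frac{rt_j}2\Big)^2\cdot\Big(\frac{rt_0}3\Big)^3.
\]
By \eqref{eq:edge}, when the outer weights are positive the value of the weighting is $\alpha_r\Pi\,\frac\Psi r\,\Phi(a,y)$, where
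\[
\Phi(a,y)=\sum_{\text{edges}}27y^{e_0}\prod_{j=1}^n4a_j^{e_j}\cdot\Big(1+\sum_{j=1}^n\sum_{v\in e_j}\chi_j(a_{j,v})+\sum_{v\in e_0}\chi_0\big(d_y^{G_w}(e_0-v)\big)\Big).
\]
Let $\Phi_0$ be the same sum without the last factor, so that $\varrho=\alpha_r\Pi\Phi_0$. Let $\bar a$ be the weighting that is uniform on every block. With $P_i(y)=27\sum_{e\in G_i}y^e\le1$ we have $\Phi_0(\bar a,y)=\sum_i\lambda c_iP_i(y)$. Put
\[
\Lambda=\max_y\Phi_0(\bar a,y),\qquad M=\max(1,\Lambda)=O(1).
\]

\paragraph{A random subcube.} Consider one block, with normalised weighting $a_j$. Let $b_i=4\sum_{e\in M_i}a_j^e$. Let $q_i$ be the squared difference between the total weights of the two pairs in $M_i$, and let $q=q_0+q_1+q_2$. Expanding the square gives $q_0=1-b_1-b_2$, and similarly for $q_1,q_2$. Hence
\[
b_i=\frac{1-q}2+q_i,\qquad\|a_j-\bar a_j\|_2^2=\frac q4.
\]
If $q\le1$, put $\theta_j=1-q$ and $\theta_{j,i}=q_i$. Otherwise put $\theta_j=0$ and $\theta_{j,i}=b_i$. In both cases $b_i=\theta_j/2+\theta_{j,i}$ and $\theta_j+\sum_i\theta_{j,i}\le1$.

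Independently for each $j$, let $Q_j=\mathbb Z_3$ with probability $\theta_j$, in which case we call $j$ \emph{free}. Let $Q_j=\{i\}$ with probability $\theta_{j,i}$, and let $Q_j=\emptyset$ with the remaining probability. For $Q=\prod_jQ_j$ we get
\begin{equation}\label{eq:cube}
\Phi_0(a,y)=\mathbb E\,\Phi_Q,\qquad\Phi_Q=2^{-\#\{\text{free }j\}}\sum_i|Q\cap W_i|\,P_i(y).
\end{equation}
If all $j$ are free, then $\Phi_Q=\Phi_0(\bar a,y)$. If none is free, then $\Phi_Q\le1$. In the remaining, \emph{mixed}, case Lemma~\ref{lem:code} gives $\Phi_Q\le\frac34M$. A single edge attains $\Phi_0=1$, so $\max\Phi_0=M$.

\begin{claim}\label{cl:small}
At a maximiser of $\val_\varphi(H,\cdot)$, all the functions $\chi_j$ are $\gamma$-small.
\end{claim}

\begin{proof}
Let $Z\ge1$ be the largest of the numbers $rx_v$, $rt_j/2$ $(j\ge1)$ and $rt_0/3$. All codegrees are at most $3Z/r$, so the value is at most $\alpha_r\Pi M(3Z)^{p-1}\psi(1/r)$. A single edge has value at least $\alpha_r\psi(1/r)$, so $\Pi M(3Z)^{p-1}\ge1$. By \eqref{eq:amgm} we get in turn $Z=O(1)$, $\Pi=\Omega(1)$, and $rx_v=\Omega(1)$ for every apex vertex. By \eqref{eq:scale}, $\Psi=\Omega(N\psi(1/r))$ and $\psi(t_j)=O(\psi(1/r))$. Thus $\chi_j=O(1/N)$, and the bounds on the derivatives follow from \eqref{eq:psi}.
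\end{proof}

\begin{claim}\label{cl:dich}
Either $\val_\varphi(H)=\val_\varphi(E_r)$, or $\Lambda\ge0.9$ and the maximum is attained with $a=\bar a$.
\end{claim}

\begin{proof}
Take a maximiser. Its part $(a,y)$ maximises $\Phi$ for its outer weights. By Claim~\ref{cl:small}, $\Phi_0\le\Phi\le(1+O(\gamma))\Phi_0$, so $\Phi_0(a,y)\ge M-O(\gamma)$. By \eqref{eq:cube} the mixed case has probability $O(\gamma)$. Thus $\theta_i(1-\theta_j)=O(\gamma)$ for all $i\neq j$, which leaves two cases.

\emph{Case 1: $\theta_j=1-O(\gamma)$ for all $j$.} Then $\Phi_0(\bar a,y)\ge0.9M$ by \eqref{eq:cube}, and so $\Lambda\ge0.9$. Put $\rho=\max_j(1-\theta_j)$. No coordinate is free with probability at most $\rho^2$, and the mixed case has probability at least $\rho-\rho^2$. Hence
\[
\Phi_0(a,y)\le\Phi_0(\bar a,y)-0.15M(\rho-\rho^2)+0.1M\rho^2\le\Phi_0(\bar a,y)-\rho/10.
\]
For fixed $y$, the function $\Phi-\Phi_0$ has second derivatives $O(\gamma)$ near $\bar a$. It is invariant under the Klein four-group acting on any one block, because this group preserves each matching. The group is transitive on the block, so the derivative at $\bar a$ vanishes along the simplex. Since $\|a-\bar a\|_2^2=O(\rho)$, we obtain
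\[
\Phi(a,y)\le\Phi(\bar a,y)-\rho/10+O(\gamma\rho).
\]
Therefore $\rho=0$, that is, $a=\bar a$.

\emph{Case 2: $\theta_j=O(\gamma)$ for all $j$.} By \eqref{eq:cube}, with probability $1-O(\gamma)$ the set $Q$ is a single word of $W$. Given all coordinates but the $j$th, at most one choice of the $j$th gives such a word. So there is $w\in W$ with $\theta_{j,w_j}=1-O(\gamma)$ for all $j$.

If the two pairs of $M_{w_j}$ have weights $\beta$ and $1-\beta$, then $\theta_{j,w_j}\le b_{w_j}\le\beta^2+(1-\beta)^2$. Thus one of them, $e_j$, has weight $1-\rho_j$ with $\rho_j=O(\gamma)$. Put $\rho=\max\rho_j$.

An edge that does not contain $e_1\cup\dots\cup e_n$ has at least two block vertices outside this set. Indeed, either it uses the other pair of some $M_{w_j}$, or its word differs from $w$ in two coordinates. These edges contribute $O(\rho^2)$ to $\Phi$, so the others contribute at least $1/2$. Now restrict each $a_j$ to $e_j$ and renormalise. As $\chi_j$ is non-decreasing, the latter contribution is multiplied by at least $1+2\rho$. By maximality $\rho=0$. The weighting is then supported on $G_w$ with $r-3$ fixed vertices added to each edge, and Lemma~\ref{lem:thin} gives $\val_\varphi(H)=\val_\varphi(E_r)$.
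\end{proof}

Given $\varepsilon>0$, take $\bG_0,\dots,\bG_R$ from Lemma~\ref{lem:chain} and consider the sequence
\[
E_r,\ H(\lambda_0,\bG_0),\dots,H(\lambda_0,\bG_R),\ H(\lambda_1,\bG_0),\dots,H(\lambda_h,\bG_R),\ A_J^r.
\]
We check that, for every $\varphi\in\cC_1$, no step raises the value by more than $\varepsilon$.

For $H(\lambda_0,\bG_0)$ we have $\Lambda\le1/2$, so its value equals that of $E_r$ by Claim~\ref{cl:dich}.

Consider a step from $H=H(\lambda,\bG)$ to $H'=H(\lambda',\bG')$. If $\val_\varphi(H')=\val_\varphi(E_r)$, the value does not increase, since $H$ has an edge. Otherwise take a maximiser for $H'$ with $a=\bar a$, and use its outer weights for $H$ as well. Put $\nu=1+2\sum_{j\ge1}\chi_j(1/4)$ and $\chi=\chi_0/\nu$, which is $\gamma_0$-small. For $H$ we have
\[
\max_y\Phi(\bar a,y)=\tfrac{27}4\,\nu\lambda M_\chi(\bG),
\]
and likewise for $H'$. By Lemma~\ref{lem:chain} and $\lambda_{i+1}\le(1+\xi)\lambda_i$, we have $\lambda M_\chi(\bG)\ge(1-\varepsilon)\lambda'M_\chi(\bG')$. Thus $\val_\varphi(H)\ge(1-\varepsilon)\val_\varphi(H')\ge\val_\varphi(H')-\varepsilon$.

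Finally, for $H(\lambda_h,\bG_R)$ we have $\Lambda\ge\lambda_hc_1\ge2K'$. The outer weights with $\Pi=1$ give $\Psi=N\psi(1/r)$, so the value is at least $\alpha_r\frac Nr\psi(1/r)\Lambda\ge K'\alpha_r\psi(1/r)$. By \eqref{eq:target} the last step does not increase the value. This proves Proposition~\ref{seed}.\qed

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We show that for large $k$ the edge $E_k$ leads, under $\to$, to patterns with values arbitrarily close to $1$. Fix $J$ with $J^J/J!\ge2^{p+3}K_p$, and take $r$ from Proposition~\ref{seed}.

\subsection{Small densities}

\begin{lemma}\label{lem:low}
For all $k\ge2r$ we have $E_k\to A_{k-r}^k$.
\end{lemma}

\begin{proof}
It suffices to show that $A_j^k\to A_{j+1}^k$ for $1\le j<k-r$. Merge $r$ of the simple vertices of $A_j^k$ into one vertex $*$ of multiplicity $r$. This gives a host $\mathcal H$ with $\mathcal E=\emptyset$, $|\mathcal E'|=1$ and $\mathcal H[E_r]=A_j^k$. By Lemma~\ref{lem:host}, $A_j^k\to\mathcal H[A_J^r]$.

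With natural weights, $\mathcal H[A_J^r]$ has edge density $a_j^kJ^J/J!$. In \eqref{eq:edge}, discard the $r$ terms that belong to $A_J^r$. Since $\bar\psi_j\ge\psi(1/k)$, we get
\[
\val_\varphi(\mathcal H[A_J^r])\ge\frac{J^J}{J!}\,a_j^k\Big(1-\frac rk\Big)\bar\psi_j\ge2^{p+2}K_p\,a_j^k\,\bar\psi_j.
\]
We have $a_{j+1}^k\le e\,a_j^k$, and $\bar\psi_{j+1}\le2^p\bar\psi_j$ by \eqref{eq:scale}. So Lemma~\ref{lem:edge}(i) gives $A_{j+1}^k\preceq\mathcal H[A_J^r]$.
\end{proof}

As $k\to\infty$ we have $a_{k-r}^k\to e^{-r}$. Put $c=e^{-r}/2$, so that $a_{k-r}^k\ge c$ for large $k$.

\subsection{Large densities}

\begin{lemma}\label{lem:high}
For all large $k$ there are $k$-patterns $P^-,P^+$ with $E_k\to P^-\to P^+$ such that $1-\varrho(P^-,x)\ge1/2$ for every $x$, and $1-\varrho(P^+,x)\le2^{-k}/p$ for some $x$.
\end{lemma}

\begin{proof}
Place $k$ points independently into six parts according to a probability vector, and let $N_i$ be the number in part $i$. Let $D_j$ be the minimum of $\mathbb P(\max_iN_i\ge j)$ over all probability vectors. Put $j_0=\lceil k/6\rceil$ and $j_1=\lfloor0.9k\rfloor$. Then $D_{j_0}=1$, and the uniform vector gives $D_{j_1}\le6\cdot2^k6^{-j_1}\le2^{-k}/p$ for large $k$. Moreover,
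\begin{equation}\label{eq:net}
D_j\le306\,D_{j+1}\qquad(j_0\le j<j_1).
\end{equation}
To see this, take a vector attaining $D_{j+1}$, and let its first entry be the largest, so at least $1/6$. Then $\mathbb P(N_1=j)\le\frac{5(j+1)}{k-j}\mathbb P(N_1=j+1)\le50D_{j+1}$. Hence $D_j\le6\,\mathbb P(N_1\ge j)\le6\cdot51D_{j+1}$.

Put $\zeta=1/(612p)$. Fix $t\ge2r$ so large that $a_{t-r}^t\ge c$, that $36t^3\alpha_t\le c^p/2$, that $(1-c/t)^{t^2}\le\zeta/2$, and that a Poisson variable with mean in $[t,t+1]$ equals $t$ with probability at least $1/t$. Let $k$ be large in terms of $t$.

For a $t$-pattern $P$, define a $k$-pattern $B_j[P]$ with six parts. Each part consists of one plain vertex and, for each integer $m\in[t,6t]$, of $t^2$ disjoint copies of $P$, said to have \emph{type} $m$. There are at most $36t^3$ copies in all. A multiset is an edge if each part contains fewer than $j$ of its elements, or if some copy of $P$ contains exactly $t$ of its elements and they form an edge of that copy. Let $B_j^-=B_j[E_t]$ and $B_j^+=B_j[A_{t-r}^t]$. Replacing the copies one at a time, Lemmas~\ref{lem:host} and~\ref{lem:low} give $B_j^-\to B_j^+$.

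Sample $k$ vertices of $B_j^-$ from any weighting, and condition on how many lie in each part and each copy. Each copy then produces an edge with probability at most $\alpha_t$. By the union bound, for every $x$,
\begin{equation}\label{eq:minus}
1-\varrho(B_j^-,x)\ge D_j/2,\qquad\varrho(B_{j_0}^-,x)\le c^p.
\end{equation}

Weight the parts of $B_j^+$ by a vector attaining $D_j$. Give each copy of type $m$ a fraction $m/k$ of the weight of its part, distributed naturally, and give the rest to the plain vertex. Condition on $N_1,\dots,N_6$, and suppose that $N_i\ge j\ge k/6$. Then $m=\lceil tk/N_i\rceil$ lies in $[t,6t]$. As $k\to\infty$, the numbers of points in the $t^2$ copies of type $m$ in part $i$ are asymptotically independent Poisson variables with mean $mN_i/k\in[t,t+1]$, uniformly in $N_i$. So none of these copies produces an edge with probability at most $(1-c/t)^{t^2}+o(1)\le\zeta$. For this weighting $x$ we thus have
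\begin{equation}\label{eq:plus}
1-\varrho(B_j^+,x)\le\zeta D_j.
\end{equation}

By \eqref{eq:compare} and \eqref{eq:minus}, $B_{j_0}^-\preceq A_{k-r}^k$. By \eqref{eq:compare} and \eqref{eq:net}--\eqref{eq:plus}, for $j_0\le j<j_1$,
\[
1-\val_\varphi(B_j^+)\le p\zeta D_j\le D_{j+1}/2\le1-\val_\varphi(B_{j+1}^-),
\]
so $B_{j+1}^-\preceq B_j^+$. Hence $P^-=B_{j_0}^-$ and $P^+=B_{j_1}^+$ are as required.
\end{proof}

\subsection{Densities near 1}

For a $k$-pattern $P$, let $I_m(P)$ have $m+1$ parts, namely $V(P)$ and $m$ single vertices. Its edges are the edges of $P$ and all multisets that do not lie in one part. Thus $I_0(P)=P$.

\begin{lemma}\label{lem:join}
For large $k$, all $m\ge1$ and all $\varphi\in\cC_1$, we have $E_k\to I_m(P^-)$ and $\val_\varphi(I_m(P^-))\ge1-pm^{1-k}$.
\end{lemma}

\begin{proof}
A $(k-1)$-multiset that meets two parts has codegree $1$. So $1-\val_\varphi(I_m(P),x)$ is a sum of one term for each part. Suppose that a part has weight $z$ and that, after normalising, the density of non-edges inside it is $\beta$; for a single vertex, $\beta=1$. By \eqref{eq:phi} its term lies between $\beta z^k$ and $p\beta z^k$. Equal weights on the single vertices give the stated bound.

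Lemma~\ref{lem:host} with $t=k$ gives $I_m(P^-)\to I_m(P^+)$ for $m\ge0$. It remains to show that $I_{m+1}(P^-)\preceq I_m(P^+)$. Take a weighting of $I_{m+1}(P^-)$ in which $V(P^-)$ has weight $z$ and the last single vertex has weight $z'$. These two parts contribute at least $(z^k+z'^k)/2\ge2^{-k}(z+z')^k$. Replace them by $P^+$, with total weight $z+z'$ distributed as in Lemma~\ref{lem:high}. The new part contributes at most $2^{-k}(z+z')^k$, and the other terms are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\cF$ has a $k$-partite member, then $\pi(\cF)=0$ by~\cite{Erd}, and so $\sigma_p(\cF)=0$. Otherwise all complete $k$-partite $k$-graphs are $\cF$-free and $\sigma_p(\cF)\ge\tau_{k,p}$. The values $0$ and $1$ are attained by $\{E_k\}$ and by the empty family.

Let $k$ be large, $\beta\in[\tau_{k,p},1)$ and $\varphi(z)=z^p$. Choose $m$ with $\val_\varphi(I_m(P^-))>\beta$. By Lemma~\ref{lem:edge}(ii), $\val_\varphi(E_k)=\tau_{k,p}\le\beta$. For each $i\ge1$, Lemma~\ref{lem:join} provides a sequence from $E_k$ to $I_m(P^-)$ whose upward steps are at most $1/i$. Let $P_i$ be its last member of value at most $\beta$. Then $\beta-1/i<\val_\varphi(P_i)\le\beta$.

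Let $\cF$ consist of all $k$-graphs that are not a subgraph of a blow-up of any $P_i$. A $k$-graph is $\cF$-free exactly when it is a subgraph of such a blow-up. Suppose that $G$ is an $n$-vertex subgraph of a blow-up of $P_i$ whose parts have sizes $x_vn$. The codegree of a $(k-1)$-set with image $T$ is at most $nd_x(T)$, so
\[
\co_p(G)\le\frac{n^{k-1+p}}{(k-1)!}\val_\varphi(P_i,x)\le\frac{n^{k-1+p}}{(k-1)!}\,\beta.
\]
Hence $\sigma_p(\cF)\le\beta$. Blow-ups with asymptotically optimal part sizes show that $\sigma_p(\cF)\ge\val_\varphi(P_i)$ for every $i$. Therefore $\sigma_p(\cF)=\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion is immediate from Theorem~\ref{main}. For the second, let $\cF_n$ consist of the members of $\cF$ with at most $n$ vertices, up to isomorphism. This is a finite family with $\exco_p(n,\cF_n)=\exco_p(n,\cF)$. As the ratio in \eqref{eq:sigma} is non-increasing,
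\[
\sigma_p(\cF)\le\sigma_p(\cF_n)\le\frac{\exco_p(n,\cF)}{\binom n{k-1}(n-k+1)^p}.
\]
The right-hand side tends to $\sigma_p(\cF)$.
\end{proof}

\subsection{Discussion on Small Uniformity}

The bound $k_0(p)$ produced by the proof is very large, and we have not tried to optimise it. The argument needs many extra vertices in each edge in order to keep the thin $3$-graphs apart. It therefore says nothing about $3$-graphs, and in particular nothing about Tur\'an's tetrahedron problem or about whether $2/9$ is a jump. For $p=2$, Proposition~\ref{gap} shows that $k_0\ge4$.

\begin{ques}
What is the least $k_0$ such that $\Sigma_2^k=\{0\}\cup[(k-1)!/k^k,1]$ for all $k\ge k_0$?
\end{ques}

By Corollary~\ref{cor}, finite families suffice to approximate every value. We do not know whether one forbidden hypergraph does.

\begin{ques}
For large $k$, are the codegree squared densities of single $k$-graphs dense in $[(k-1)!/k^k,1]$?
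\end{ques}

\end{document}
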